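# A short proof of the Anderes–Chatterjee consistency theorem for deformed Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderes and Chatterjee proved that a planar deformation $f$ can be recovered, up to a rigid motion, from one densely sampled realization of $Z\circ f$, where $Z$ is an isotropic Gaussian field. Their estimator combines quadratic variations, a quasiconformal map and the Bergman projection. We give a short proof of their theorem, for the same estimator. The estimated parameters define a one-form that is almost closed, and the isoperimetric inequality shows that the differential of the estimator is almost a rotation of this form. The proof uses no chaining and no stability theory for the Beltrami equation. It also weakens the hypotheses and gives a rate of convergence in $C^1$.

## 1. The theorem

### 1.1 The model

Identify $\mathbb R^2$ with $\mathbb C$. Write $\mathbb D$ for the unit disc, $dA$ for area, and $\partial,\bar\partial$ for the complex derivatives. The assumptions on $Z$ are those of [2].

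- **R1.** $Z$ is a Gaussian field with constant mean and covariance $R(|s-t|)$.
- **R2.** $R(r)=R(0)-r^\alpha+o(r^{\alpha+\gamma})$ as $r\downarrow0$, where $0<\alpha<2$ and $\gamma>0$.
- **R3.** $R\in C^4(0,\infty)$, and $|R^{(4)}(r)|\le Cr^{\alpha-4}$ for small $r$.

A *$C^k$ diffeomorphism* $f:\mathbb C\to\mathbb C$ means an injective $C^k$ map with positive Jacobian. Its dilatation and log-scale are
$$\mu=\bar\partial f/\partial f,\qquad \tau=\log|\partial f|.$$

Let $\Omega$ and $U$ be bounded simply connected domains with $\overline U\subset\Omega$. We observe $Y=Z\circ f$ on $\Omega_n=\Omega\cap n^{-1}\mathbb Z^2$. Fix a compactly supported $C^2$ kernel $K$ with $\int K=1$, and bandwidths $b=b_n\to0$.

### 1.2 The estimator of Anderes and Chatterjee

For $h\in\{1,i,1+i\}$ put
$$\xi_s=n^{\alpha/2}\big(Y(s+2h/n)-2Y(s+h/n)+Y(s)\big),\qquad
B_h(x)=\frac1{n^2b^2}\sum_{s\in\Omega_n}K\Big(\frac{s-x}b\Big)\xi_s^2 .$$
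For $x\in U$ and large $n$, this uses only observations in $\Omega_n$. Set
$$p_h=\Big(\frac{B_h}{8-2^{\alpha+1}}\Big)^{2/\alpha},\qquad m=p_{1+i}-p_1-p_i,\qquad N=p_1+p_i+\sqrt{4p_1p_i-m^2},$$
$$\hat\mu_n=\frac{p_1-p_i+im}{N},\qquad \hat\tau_n=\frac12\log\frac N4. \tag{1}$$

The next step of the definition rests on the classical existence and regularity of isothermal coordinates [5, Chapters 5 and 15]:

> If $\nu\in C^2(U)$ and $\sup|\nu|<1$, there is a quasiconformal map $\phi$ of $U$ onto $\mathbb D$ with $\bar\partial\phi=\nu\,\partial\phi$. It is unique up to a conformal automorphism of $\mathbb D$, and it is a $C^2$ diffeomorphism.

Let $\phi_n$ be this map for $\nu=\hat\mu_n$. We normalize it by $\phi_n(z_0)=0$ and $\phi_n(z_1)>0$, for fixed distinct $z_0,z_1\in U$. The article [2] does not spell out its normalization, so Section 5 treats the other conventions.

For a real continuous $v\in L^1(\mathbb D)$, let
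$$\mathcal Pv(w)=\frac2\pi\int_{\mathbb D}\frac{v(\zeta)}{(1-\bar\zeta w)^2}\,dA(\zeta)-v(0).$$
The estimator $\hat f_n$ of [2, (22)–(23)] is defined by
$$u_n=(\hat\tau_n-\log|\partial\phi_n|)\circ\phi_n^{-1},\qquad \hat g_n'=\exp(\mathcal Pu_n),\qquad \hat f_n=\hat g_n\circ\phi_n. \tag{2}$$
Here $\hat g_n$ is holomorphic on $\mathbb D$. We fix its additive constant by $\hat f_n(z_0)=0$.

### 1.3 What was known

The deformation model is due to Sampson and Guttorp [14]. Clerc and Mallat [8] and Anderes and Stein [4] studied estimation from one realization. Guyon and Perrin [10] proved consistency for a restricted class of deformations of non-isotropic fields. The best result for the present model is the following.

**Theorem A** (Anderes and Chatterjee [2, Theorem 3]). *Assume R1–R3. Let $f$ be a $C^3$ diffeomorphism, and let $n^{-1}b^{-4}=O(n^{-\beta})$ for some $\beta>\max(0,1-4\gamma)$. Then almost surely $\hat f_n\to e^{i\theta}f+c$ uniformly on compact subsets of $U$, for some $\theta\in\mathbb R$ and $c\in\mathbb C$.*

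The only proof I know is the original one. Later work on the model, such as [6, 9], addresses other questions.

The probabilistic part of that proof combines the Hanson–Wright inequality with chaining, first for $B_h$ and then for its derivatives. The analytic part extends the dilatations to the plane and factors $\phi_n$ into a global quasiconformal map and a conformal map. It proves convergence of the logarithm of the derivative of each factor, and uses Bloch and Bergman space theory to pass these limits through $\mathcal P$. It relies on a series of further results in the technical report [3], including the uniform convergence of derivatives of solutions of the Beltrami equation.

### 1.4 What is new

The contribution is a shorter proof that uses no result of [2] or [3]. It yields a stronger statement at no extra cost. Fix a closed disc $\mathcal B$ containing all points within distance $3$ of $\Omega$. Let $\omega$ be the modulus of continuity of $D^2f$ on $\mathcal B$, and put
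$$\delta_n=b+\omega(b)+\frac{\log n}{nb^2}+\frac1{n^\gamma b}.$$
The norm $\|\cdot\|_{C^1(S)}$ is the supremum over $S$ of the absolute values of a function and its first derivatives.

**Theorem B.** *Assume R1–R3. Let $f$ be a $C^2$ diffeomorphism, and suppose that*
$$b\to0,\qquad nb^2/\log n\to\infty,\qquad n^\gamma b\to\infty,$$
*so that $\delta_n\to0$. Then almost surely $\hat f_n$ is well defined for all large $n$, and there are angles $\theta_n$ such that, for every compact $\Theta\subset U$,*
$$\big\|\hat f_n-e^{i\theta_n}(f-f(z_0))\big\|_{C^1(\Theta)}=O(\delta_n). \tag{3}$$
*Moreover, $e^{i\theta_n}$ converges to a nonrandom limit $e^{i\theta}$.*

Theorem B contains Theorem A. Indeed, the hypothesis of Theorem A gives $b\ge c\,n^{-(1-\beta)/4}$ for some $c>0$, and $(1-\beta)/4<\min(1/4,\gamma)$.

The main simplification is that we never prove convergence of $\partial\phi_n$. This factor occurs in $d\hat f_n=(\hat g_n'\circ\phi_n)\,d\phi_n$ twice: once in $d\phi_n$, and once with the opposite exponent through $u_n$. Proposition 4 shows directly that the two occurrences cancel up to a small error.

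**Credit for the ingredients.** Lemma 1 follows the covariance computation of [2] and is proved here in full. The tail bound (4) is a standard Gaussian form of the Hanson–Wright inequality [11]. Lemma 3 combines Morrey's isoperimetric argument [12] with the classical Cauchy transform decomposition [15]. Complex one-forms, and splitting the logarithm of a conformal factor into a harmonic part and a small part, are familiar in surface theory [7, 13]. Apart from the existence statement needed to define the estimator, we use only textbook analysis and probability.

## 2. Convergence of $\hat\mu_n$ and $\hat\tau_n$

Fix $h\in\{1,i,1+i\}$ and put
$$q_h(x)=(8-2^{\alpha+1})\,|Df(x)h|^\alpha .$$
This function is positive and $C^1$. Constants in this section do not depend on $n$ or on the points involved. Note that $f$ is bi-Lipschitz on $\mathcal B$.

**Lemma 1.** *We have $\mathbb E\xi_s^2=q_h(s)+O(n^{-1}+n^{-\gamma})$ for $s\in\Omega_n$. The covariance matrix $\Sigma$ of $(\xi_s)_{s\in\Omega_n}$ has operator norm at most a constant $C_0$.*

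*Proof.* Let $(d_0,d_1,d_2)=(1,-2,1)$. Since $\sum d_j=0$, the variable $\xi_s$ is centered, and
$$\mathbb E\xi_s^2=n^\alpha\sum_{j\ne l}d_jd_l\Big[R\big(|f(s+jh/n)-f(s+lh/n)|\big)-R(0)\Big].$$
The argument of $R$ is $n^{-1}|j-l|\,|Df(s)h|+O(n^{-2})$. The first claim follows from R2 and the identity $-\sum d_jd_l|j-l|^\alpha=8-2^{\alpha+1}$.

On any bounded interval $(0,r_0]$ we have $R^{(j)}(r)=O(r^{\alpha-j})$ for $1\le j\le4$. For $j=4$ this is R3. For $j=3$ and $j=2$, integrate from $r$ to $r_0$ and use $\alpha<2$. For $j=1$, Taylor's formula and R2 give
$$rR'(r)=R(2r)-R(r)+O(r^\alpha)=O(r^\alpha).$$
Hence, on bounded sets, the derivatives of $x\mapsto R(|x|)$ of order $j=1,\dots,4$ are $O(|x|^{\alpha-j})$.

Differentiate $R(|f(s)-f(t)|)$ twice in $s$ and twice in $t$, always in the direction $h$, and call the result $\Gamma(s,t)$. Only first and second derivatives of $f$ occur. The chain rule therefore gives $|\Gamma(s,t)|\le C|s-t|^{\alpha-4}$ for distinct $s,t\in\mathcal B$. If $n|s-t|\ge6$, then
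$$\mathbb E\xi_s\xi_t=n^{\alpha-4}\int_{[0,1]^4}\Gamma\Big(s+\frac{(y_1+y_2)h}n,\;t+\frac{(y_3+y_4)h}n\Big)dy=O\big((n|s-t|)^{\alpha-4}\big).$$
If $n|s-t|<6$, then $\mathbb E\xi_s\xi_t=O(1)$ by Cauchy–Schwarz. So the absolute row sums of the symmetric matrix $\Sigma$ are at most $C\sum_{j\in\mathbb Z^2}(1+|j|)^{\alpha-4}<\infty$. ∎

For a nonzero real vector $a=(a_s)$, let $Q=\sum_s a_s(\xi_s^2-\mathbb E\xi_s^2)$. Then $Q$ has the law of $\sum_j\lambda_j(X_j^2-1)$, where the $X_j$ are independent standard normal variables and the $\lambda_j$ are the eigenvalues of $\Sigma^{1/2}\operatorname{diag}(a)\Sigma^{1/2}$. Lemma 1 gives $\|\lambda\|_2\le C_0\|a\|_2$. For $|y|\le1/4$,
$$\mathbb Ee^{y(X_j^2-1)}=e^{-y}(1-2y)^{-1/2}\le e^{2y^2}.$$
Thus $\mathbb E\exp\big(\pm Q/(4C_0\|a\|_2)\big)\le e^{1/8}$, and Markov's inequality gives
$$\mathbb P\big(|Q|>16C_0\|a\|_2\log n\big)\le3n^{-4}. \tag{4}$$

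**Proposition 2.** *Almost surely, $\hat\mu_n$ and $\hat\tau_n$ are well defined and $C^2$ on $U$ for all large $n$, and*
$$\|\hat\mu_n-\mu\|_{C^1(U)}+\|\hat\tau_n-\tau\|_{C^1(U)}=O(\delta_n).$$

*Proof.* Let $k$ be $K$ or one of its partial derivatives $D_jK$, and put
$$S_k(x)=\frac1{n^2b^2}\sum_{s\in\Omega_n}k\Big(\frac{s-x}b\Big)\xi_s^2 .$$
Since $nb\to\infty$, this sum has $O(n^2b^2)$ nonzero weights. The vector of weights therefore has Euclidean norm $O(1/(nb))$.

Apply (4) to $S_k(x)$ at the $O(n^2)$ points $x\in n^{-1}\mathbb Z^2\cap\mathcal B$, and also to each single $\xi_s^2$. By Borel–Cantelli, almost surely for all large $n$,
$$|S_k(x)-\mathbb ES_k(x)|\le \frac{C\log n}{nb}\ \text{ at these points},\qquad \max_s|\xi_s^2-\mathbb E\xi_s^2|\le C\log n .$$
Since $k$ is Lipschitz, the second bound makes $S_k-\mathbb ES_k$ Lipschitz with constant $O(b^{-1}\log n)$. The grid has spacing $1/n$, so the first bound extends to all $x\in U$, with a larger $C$.

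For large $n$ and all $x\in U$, the support of $k((\cdot-x)/b)$ lies in $\Omega$. In $\mathbb ES_k(x)$, use Lemma 1 to replace $\mathbb E\xi_s^2$ by $q_h(s)$. What remains is a Riemann sum of mesh $1/(nb)$ for $y\mapsto k(y)q_h(x+by)$. This function is uniformly Lipschitz and has fixed compact support. Hence, uniformly on $U$,
$$S_k(x)=\int k(y)\,q_h(x+by)\,dA(y)+O\Big(\frac{\log n}{nb}+n^{-\gamma}\Big).$$
Now $B_h=S_K$ and $D_jB_h=-b^{-1}S_{D_jK}$. The main term of $B_h$ is $q_h(x)+O(b)$. After integration by parts, the main term of $D_jB_h$ is
$$\int K(y)\,(D_jq_h)(x+by)\,dA(y)=D_jq_h(x)+O(b+\omega(b)).$$
So $\|B_h-q_h\|_{C^1(U)}=O(\delta_n)$.

Finally, substitute $q_h$ for $B_h$ in (1). Then $p_h=|Df\,h|^2=e^{2\tau}|h+\mu\bar h|^2$, which gives
$$p_1+p_i=2e^{2\tau}(1+|\mu|^2),\qquad p_1-p_i+im=4e^{2\tau}\mu,$$
$$4p_1p_i-m^2=4e^{4\tau}(1-|\mu|^2)^2>0 .$$
Thus $N=4e^{2\tau}$, and (1) returns exactly $(\mu,\tau)$. Also, (1) is a smooth function of $(B_1,B_i,B_{1+i})$ near the compact set $(q_1,q_i,q_{1+i})(\overline U)$. The proposition follows by the chain rule. ∎

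The rest of the proof is deterministic.

## 3. Stability of the reconstruction

**Lemma 3.** *Let $\psi$ be a $C^1$ diffeomorphism of $\mathbb D$ onto a plane domain of finite area $V$. Suppose its Jacobian $J$ satisfies $\|D\psi\|_{\rm op}^2\le\Lambda J$, where $\Lambda\ge1$. If $F\in C^1(\mathbb D)$ and $|\bar\partial F|\le\varepsilon\sqrt J$, then $F=H+T$, where $H$ is holomorphic and*
$$\sup_{w\in\mathbb D}(1-|w|)|T(w)|+\int_{\mathbb D}|T|\,dA\le C\varepsilon\sqrt{\Lambda V}.$$
*The constant $C$ is absolute.*

*Proof.* For $0<r<1$ put
$$V(r)=\int_{|\zeta|<r}J\,dA,\qquad \ell(r)=\int_{|\zeta|=r}\sqrt J\,|d\zeta|.$$
The image of the circle $|\zeta|=r$ encloses area $V(r)$ and has length at most $\sqrt\Lambda\,\ell(r)$. The isoperimetric and Cauchy–Schwarz inequalities give
$$4\pi V(r)\le\Lambda\ell(r)^2,\qquad \ell(r)^2\le2\pi rV'(r).$$
Hence $\ell(r)/r\le 2\pi V'(r)/\ell(r)\le\sqrt{\pi\Lambda}\,V'(r)/\sqrt{V(r)}$. Integrating in $r$,
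$$\int_{\mathbb D}\frac{\sqrt{J(\zeta)}}{|\zeta|}\,dA(\zeta)\le2\sqrt{\pi\Lambda V}.$$

Fix $w\in\mathbb D$ and let $M(\zeta)=(\zeta-w)/(1-\bar w\zeta)$. Apply the last inequality to $\psi\circ M^{-1}$, which has the same $\Lambda$ and $V$, and change variables. The weight $1/|\zeta|$ is replaced by
$$\Big|\frac{M'(\zeta)}{M(\zeta)}\Big|=\frac{1-|w|^2}{|1-\bar w\zeta|\,|\zeta-w|}\ge\frac{1-|w|}{|\zeta-w|}.$$
Therefore
$$(1-|w|)\int_{\mathbb D}\frac{\sqrt{J(\zeta)}}{|\zeta-w|}\,dA(\zeta)\le2\sqrt{\pi\Lambda V}. \tag{5}$$

The function $\bar\partial F$ is continuous, and $\int_{\mathbb D}|\bar\partial F|\,dA\le\varepsilon\sqrt{\pi V}$ by Cauchy–Schwarz. So its Cauchy transform
$$T(w)=\frac1\pi\int_{\mathbb D}\frac{\bar\partial F(\zeta)}{w-\zeta}\,dA(\zeta)$$
is continuous in $\mathbb D$ and satisfies $\bar\partial T=\bar\partial F$ in distributions. By Weyl's lemma, $H=F-T$ is holomorphic. The pointwise bound on $T$ follows from (5). The integral bound follows from Fubini's theorem, because $\int_{\mathbb D}|w-\zeta|^{-1}dA(w)\le4\pi$ for $\zeta\in\mathbb D$. ∎

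In the next proposition we drop the index $n$. Its constants depend only on $f$ and $U$, and $\phi$ need not be normalized.

**Proposition 4.** *Let $\hat\mu,\hat\tau\in C^2(U)$, with $\hat\tau$ real, and suppose that*
$$\varepsilon:=\|\hat\mu-\mu\|_{C^1(U)}+\|\hat\tau-\tau\|_{C^1(U)}\le\tfrac12\big(1-\sup_U|\mu|\big).$$
*Let $\phi$ be a $C^2$ diffeomorphism of $U$ onto $\mathbb D$ with $\bar\partial\phi=\hat\mu\,\partial\phi$. Then the function $u$ in (2) is integrable, so $\hat f$ is well defined. There are an angle $\theta$, a one-form $\eta$ on $U$ and a function $\mathcal E$ on $\mathbb D$ such that*
$$d\hat f=e^{i\theta+\mathcal E\circ\phi}\,\eta,\qquad |\eta-df|\le C\varepsilon,\qquad |\mathcal E(w)|\le\frac{C\varepsilon}{(1-|w|)^2}. \tag{6}$$

*Proof.* **Step 1: an almost closed form.** Since $\partial f$ has no zeros in $\mathbb C$, we can write $\partial f=e^{\tau+i\sigma}$ with $\sigma$ real and $C^1$. Then $df=e^{\tau+i\sigma}(dz+\mu\,d\bar z)$. Define
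$$\eta=e^{\hat\tau+i\sigma}(dz+\hat\mu\,d\bar z).$$
The coefficients of $\eta-df$ are $O(\varepsilon)$ in $C^1(U)$. Since $df$ is closed, $d\eta=O(\varepsilon)\,dA$.

**Step 2: pull it back to the disc.** Let $\psi=\phi^{-1}$, with Jacobian $J$. The function $\partial\phi$ has no zeros in the simply connected domain $U$, so we may define
$$L=(\hat\tau+i\sigma-\log\partial\phi)\circ\psi\in C^1(\mathbb D).$$
Then $\operatorname{Re}L=u$. Because $d\phi=\partial\phi\,(dz+\hat\mu\,d\bar z)$, we have
$$\eta=e^{L\circ\phi}\,d\phi,\qquad\text{that is,}\qquad \psi^*\eta=e^L\,dw. \tag{7}$$
Taking exterior derivatives gives
$$e^L\,\bar\partial L\;d\bar w\wedge dw=\psi^*d\eta=O(\varepsilon)\,J\,dA.$$
The singular values of $D\phi$ are $|\partial\phi|(1\pm|\hat\mu|)$. Hence
$$e^{2u}=\big(e^{2\hat\tau}(1-|\hat\mu|^2)\big)\circ\psi\cdot J,\qquad \|D\psi\|_{\rm op}^2=\Big(\frac{1+|\hat\mu|}{1-|\hat\mu|}\Big)\circ\psi\cdot J\le CJ.$$
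In particular $C^{-1}\sqrt J\le e^u\le C\sqrt J$, and so $|\bar\partial L|\le C\varepsilon\sqrt J$. Lemma 3 gives
$$L=H+T,\qquad H\text{ holomorphic},\qquad \sup_w(1-|w|)|T(w)|+\|T\|_{L^1(\mathbb D)}\le C\varepsilon. \tag{8}$$

**Step 3: apply $\mathcal P$.** Let $v=\operatorname{Re}H=u-\operatorname{Re}T$. Its positive part is integrable, since $v^+\le e^u+|T|\le C\sqrt J+|T|$. By the mean value property,
$$\int_{|\zeta|<r}|v|\,dA=2\int_{|\zeta|<r}v^+\,dA-\pi r^2v(0),$$
which stays bounded as $r\uparrow1$. So $v$ and $u$ are integrable.

Write $2v=H+\bar H$ and $(1-\bar\zeta w)^{-2}=\sum_{j\ge0}(j+1)\bar\zeta^jw^j$. Integrating the power series term by term gives
$$\frac2\pi\int_{|\zeta|<r}\frac{v(\zeta)}{(1-\bar\zeta w)^2}\,dA(\zeta)=r^2\big(H(r^2w)+\overline{H(0)}\big).$$
Letting $r\uparrow1$, we obtain $\mathcal Pv=H+i\theta$, where $\theta=-\operatorname{Im}H(0)$. Therefore
$$\mathcal Pu=L+i\theta+\mathcal E,\qquad \mathcal E:=\mathcal P(\operatorname{Re}T)-T.$$
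By (8),
$$|\mathcal E(w)|\le\frac{2\|T\|_{L^1(\mathbb D)}}{\pi(1-|w|)^2}+|T(0)|+|T(w)|\le\frac{C\varepsilon}{(1-|w|)^2}.$$
Finally, (2) and (7) give $d\hat f=e^{(\mathcal Pu)\circ\phi}\,d\phi=e^{i\theta+\mathcal E\circ\phi}\,\eta$. ∎

## 4. Proof of Theorem B

Fix an outcome for which Proposition 2 holds. By the Riemann mapping theorem, there is a conformal map $g$ of $\mathbb D$ onto $f(U)$ such that $\phi_\infty=g^{-1}\circ f$ satisfies $\phi_\infty(z_0)=0$ and $\phi_\infty(z_1)>0$. The dilatation of $\phi_\infty$ is $\mu$. The next fact is classical, but it also follows quickly from Lemma 3.

**Lemma 5.** *We have $\phi_n\to\phi_\infty$ and $\phi_n^{-1}\to\phi_\infty^{-1}$ locally uniformly.*

*Proof.* The map $F_n=\phi_n\circ\phi_\infty^{-1}$ is a diffeomorphism of $\mathbb D$ that fixes $0$. By the chain rule, the dilatations of $F_n$ and $F_n^{-1}$ have modulus at most
$$\kappa_n=\sup_U\Big|\frac{\hat\mu_n-\mu}{1-\bar\mu\hat\mu_n}\Big|\to0.$$
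Apply Lemma 3 with $F=\psi=F_n$, and again with $F=\psi=F_n^{-1}$. In both cases we may take
$$V=\pi,\qquad \Lambda=\frac{1+\kappa_n}{1-\kappa_n},\qquad \varepsilon=\frac{\kappa_n}{\sqrt{1-\kappa_n^2}}.$$
So both maps differ from holomorphic functions by errors that tend to $0$ locally uniformly.

By Montel's theorem, every subsequence has a further subsequence along which $F_n\to F$ and $F_n^{-1}\to G$ locally uniformly. The limits are holomorphic, vanish at $0$, and are bounded by $1$. Schwarz's lemma gives $|F(w)|\le|w|$ and $|G(w)|\le|w|$. We may therefore pass to the limit in $F_n^{-1}\circ F_n=\mathrm{id}$ to get $G\circ F=\mathrm{id}$. Thus $|F(w)|=|w|$, and $F$ is a rotation. Since $\phi_\infty(z_1)>0$ and $F(\phi_\infty(z_1))=\lim\phi_n(z_1)\ge0$, we conclude that $F=G=\mathrm{id}$. ∎

For large $n$, Proposition 4 applies with $\varepsilon=O(\delta_n)$. It shows that $\hat f_n$ is well defined and supplies an angle $\theta_n$. By Lemma 5, $|\phi_n|$ stays bounded away from $1$ on each compact subset of $U$. On each such set, (6) gives
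$$d\hat f_n=e^{i\theta_n}df+O(\delta_n).$$
The points of a compact $\Theta\subset U$ can be joined to $z_0$ by paths of bounded length within a fixed compact subset of $U$. Integrating along these paths proves (3).

It remains to show that the rotations converge. By (3) and Lemma 5,
$$e^{-i\theta_n}\hat g_n=e^{-i\theta_n}\hat f_n\circ\phi_n^{-1}\longrightarrow g-f(z_0)$$
locally uniformly in $\mathbb D$. These functions are holomorphic, so $e^{-i\theta_n}\hat g_n'(0)\to g'(0)\ne0$. But $\hat g_n'(0)>0$, because $\mathcal Pu_n(0)$ is real. Hence $e^{i\theta_n}\to e^{i\theta}$ with $\theta=-\arg g'(0)$.

This proves Theorem B, and hence Theorem A with $c=-e^{i\theta}f(z_0)$. ∎

## 5. Other normalizations

Another convention replaces $\phi_n$ by $\tilde\phi_n=M_n\circ\phi_n$, where $M_n$ is a conformal automorphism of $\mathbb D$. Sections 2 and 3 do not involve the normalization. If $M_n$ converges to an automorphism $M$, the conclusion of Lemma 5 holds with limit $M\circ\phi_\infty$, and the rest of Section 4 is unchanged, with $g\circ M^{-1}$ in place of $g$.

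Since $M_n=\tilde\phi_n\circ\phi_n^{-1}$, this covers every convention under which the normalized map depends continuously on its dilatation, as it does in [2]. The two other customary conventions can also be checked directly.

- **$\tilde\phi_n(z_0)=0$ and $\partial\tilde\phi_n(z_0)>0$.** Here $|\tilde\phi_n|=|\phi_n|$, so (3) follows as before. Also $\partial\hat f_n(z_0)=\hat g_n'(0)\,\partial\tilde\phi_n(z_0)>0$. So (3) gives $e^{i\theta_n}\to e^{-i\arg\partial f(z_0)}$.
- **Prescribed images of three prime ends, or of one interior point and one prime end.** Mori's inequality [1, Chapter III] states that a $\Lambda$-quasiconformal map $F$ of $\mathbb D$ onto itself with $F(0)=0$ satisfies $|F(w)-F(w')|\le16|w-w'|^{1/\Lambda}$. So the convergence $F_n\to\mathrm{id}$ in Lemma 5 is uniform on $\overline{\mathbb D}$. The images under $\phi_n$ of the normalizing points therefore converge to their images under $\phi_\infty$, and $M_n$ converges to an automorphism.
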